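\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\muGF}{\ensuremath{\mu\mathrm{GF}}}
\newcommand{\GNFP}{\ensuremath{\mathrm{GNFP}}}
\newcommand{\CGNFP}{\ensuremath{\mathrm{CGNFP}}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\gfp}{\operatorname{gfp}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\Exp}{\textup{\textsc{ExpTime}}}
\newcommand{\TwoExp}{\textup{\textsc{2ExpTime}}}

\title{Guarded boundedness is decidable in the finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether an induction defined in
guarded fixpoint logic, or in its extension by clique-guarded negation,
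stabilises within a bounded number of stages on all finite structures.
The problem is \TwoExp-complete, and so is its counterpart
over arbitrary structures.
\end{abstract}
\maketitle

\section{Introduction}
A formula $\varphi(X,\bar x)$ that is positive in $X$ is \emph{bounded}
over a class of structures if some fixed finite number of iterations
reaches its least fixed point in every member of the class.
Boundedness is undecidable already for Datalog.
Among the strongest positive results is the following theorem
about guarded fixpoint logic \muGF\ \cite{GW}
and guarded negation fixpoint logic \GNFP\ \cite{BCS}.
It goes back to Blumensath, Otto and Weyer \cite{BOW};
see \cite{BCO,BCCV} for guarded negation.
\begin{theorem}\label{known boundedness}
Boundedness over arbitrary structures is decidable
for guarded inductions in \muGF\ and in \GNFP.
\end{theorem}
Benedikt, ten Cate, Colcombet and Vanden Boom \cite{BCCV}
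obtained elementary algorithms by means of cost automata.
For the first-order guarded negation fragment they proved
\TwoExp-completeness, using a then unpublished result of Colcombet.

If a logic has the finite model property, it makes no difference
whether boundedness is tested on finite or on arbitrary structures.
The two logics in \Cref{known boundedness} do not have this property.
Their finite models are nevertheless accessible to algorithms,
by work of Boja\'nczyk \cite{Boj02}, B\'ar\'any and Boja\'nczyk \cite{BB},
and B\'ar\'any, ten Cate and Segoufin \cite{BCS}.
\begin{theorem}\label{known satisfiability}
Finite satisfiability is \TwoExp-complete for \muGF\ and for \GNFP.
\end{theorem}
With \Cref{known satisfiability} one can check any proposed bound
over finite structures, but one cannot tell when to stop trying larger ones.
To our knowledge, the decidability of boundedness over finite structures
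has remained open for both logics,
and even for the two-way modal $\mu$-calculus.
We settle it for the larger logic \CGNFP, in which guards may be cliques.
\begin{theorem}\label{finite boundedness}
Boundedness over finite structures is \TwoExp-complete
for guarded inductions in \CGNFP.
If such an induction $\varphi$ is bounded over finite structures,
then it has a bound that is triply exponential in a polynomial of $|\varphi|$.
\end{theorem}
The same proof gives the exact complexity of the classical problem,
with nested fixed points allowed and without any result on cost automata.
\begin{theorem}\label{general boundedness}
Both statements of \Cref{finite boundedness} also hold
over arbitrary structures.
\end{theorem}

In \Cref{section: reduction} we pass from structures to \emph{complexes},
in which quantifiers only move inside small sets of elements.
There we derive both theorems from a statement about complexes
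(\Cref{deep lemma}).
\Cref{section: width} treats formulas of bounded width,
for which the problem is \Exp-complete.
The last two sections prove \Cref{deep lemma}.
\Cref{section: construction} shows that the number of stages
is a shortest-path distance in the graph of a single positional strategy,
and it turns regular trees that carry such a graph into finite complexes.
\Cref{section: game} decides whether this distance is bounded.

Apart from standard facts on parity games and $\omega$-automata
\cite{Gr07,GTW}, the upper bounds rely on two theorems about finite covers.
They are stated below as \Cref{otto} and \Cref{abo}.

\section{Guarded fixpoint logics}\label{section: logics}
\subsection*{Basic definitions}
A signature $\sigma$ is a finite set of relation symbols of positive arity.
Structures are non-empty.
A \emph{formula} is built from $\sigma$-atoms, equalities
and atoms $Z\bar x$ with a relation variable $Z$
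by $\neg,\wedge,\vee,\exists,\forall$ and the operators
$[\lfp Z\bar z.\,\psi](\bar x)$ and $[\gfp Z\bar z.\,\psi](\bar x)$.
In these operators $\psi$ is positive in $Z$,
and $\bar z$ is a tuple of distinct variables
that contains the set $\free(\psi)$ of free first-order variables of $\psi$.

An \emph{induction} is a formula $\varphi(X,\bar x)$
that is positive in $X$ and has no further free variables,
where the arity of $X$ is the length of $\bar x$.
Its \emph{stages} in a structure are
\[ X^0=\emptyset,\qquad X^{i+1}=\{\,\bar a \mid \varphi(X^i,\bar a)\,\}. \]
The structure is \emph{$n$-deep} if $X^n\neq X^{n+1}$,
that is, if the least fixed point is not contained in $X^n$.
Thus $\varphi$ is bounded over a class if, for some $n$,
no member of the class is $n$-deep.

\subsection*{Guards}
A tuple is a \emph{clique} if any two distinct components of it
occur together in a tuple of some $\sigma$-relation.
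A \emph{guard} is an existential positive first-order $\sigma$-formula
that holds only of cliques.
Examples are atoms, equalities, conjunctions of atoms that cover
all pairs of variables, and the formula saying that the components
of a tuple occur together in a relation.
The logic \CGNFP\ is given by
\[ \psi ::= \alpha \mid Z\bar x \mid \psi\wedge\psi \mid \psi\vee\psi
\mid \exists x\,\psi \mid \gamma\wedge\neg\psi
\mid [\lfp Z\bar z.\,\gamma\wedge\psi](\bar x), \]
where $\alpha$ is a $\sigma$-atom or an equality
and $\gamma$ is a guard with $\free(\psi)\subseteq\free(\gamma)$.
In the last clause the free variables of $\gamma$ are exactly $\bar z$.
This logic contains \GNFP, and the sentences of \muGF\ translate into it
in polynomial time \cite{BCS}.
An induction is \emph{guarded} if it has the form $\gamma(\bar x)\wedge\psi$
for a guard whose free variables are exactly $\bar x$.

A side condition $\theta$ on the structures needs no separate treatment,
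since it can be added to $\psi$ as a conjunct.
The following inductions will serve as examples.
For a formula $\theta$ with at most the free variable $x$,
and fresh symbols $P$ and $R$, let
\[ \varphi_\theta(X,x) := (x=x)\wedge
\big((\theta\wedge Px)\vee\exists y\,(Rxy\wedge Xy)\big). \]
Suppose that $\theta$ says that a binary relation is well-founded
and gives every element a successor, which is expressible in \muGF.
Then $\varphi_\theta$ is bounded over finite structures
but not over arbitrary ones.

\subsection*{Complexes}
A formula has \emph{width} $w\geq 1$ if it uses at most $w$
first-order variables and its relation symbols have arity at most $w$.
We always take $\sigma$ to consist of the symbols of the formula at hand.

A \emph{complex} of width $w$ is a structure with a family of
sets of at most $w$ elements, called \emph{bags}.
The family is closed under subsets.
It contains all singletons and the set of components
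of every tuple in a $\sigma$-relation.
A tuple or an assignment is \emph{local} if its range is a bag.

\emph{Local truth} in a complex is defined like truth,
for local assignments to the free variables of a formula, with two changes.
Relation variables and fixed points range over sets of local tuples.
And if $\bar a$ is assigned to the free variables of
$\exists y\,\psi$ or $\forall y\,\psi$,
then $y$ ranges over those $b$ for which $\bar ab$ is local.
When we speak of stages in a complex, or of an $n$-deep complex,
we refer to local truth.

\subsection*{Covers}
A \emph{cover} of a complex $K$ is a complex $K'$
with a map $\pi\colon K'\to K$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pi$ maps every bag, as an induced substructure,
isomorphically onto a bag;
\item if $B'$ is a bag of $K'$ and $C\supseteq\pi(B')$ is a bag of $K$,
then $C=\pi(C')$ for some bag $C'\supseteq B'$.
\end{enumerate}
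\begin{lemma}\label{covers preserve depth}
A cover of an $n$-deep complex is $n$-deep.
\end{lemma}
\begin{proof}
Interpret each relation variable in $K'$
by the local preimages of its tuples in $K$.
Then a formula is locally true of a local tuple $\bar a$
exactly if it is locally true of $\pi(\bar a)$.
This follows by induction on the formula, using (i) for atoms,
(i) and (ii) for quantifiers, and induction on the stages for fixed points.
So the stages in $K'$ consist of the local preimages of those in $K$.
By (ii) with $B'=\emptyset$, every local tuple has a local preimage.
\end{proof}

A complex is \emph{$w$-acyclic} if every set $B$ of at most $w$ elements
has a \emph{decomposition}.
This is a tree labelled by bags such that
every bag inside $B$ is contained in a label and,
for each $b\in B$, the nodes whose label contains $b$ form a subtree.
The usual tree unravelling of a complex is a $w$-acyclic cover of it.
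Finite covers of this kind were constructed by Otto \cite{Otto12}.
\begin{theorem}\label{otto}
Every finite complex has a finite $w$-acyclic cover.
\end{theorem}
The theorem is proved in \cite{Otto12} for hypergraphs.
To obtain the form above, apply it to the hypergraph of non-empty bags,
close the hyperedges of the cover under subsets,
and pull back the relations inside each hyperedge.

\section{Deciding boundedness using complexes}\label{section: reduction}
\subsection*{Formulas with shared subformulas}
We store a formula as the graph of its distinct subformulas.
It is \emph{well-named} if the following conditions hold.
No relation variable is both free and bound.
Each bound variable $Z$ has only one definition
$\lfp Z\bar z.\,\psi_Z$ or $\gfp Z\bar z.\,\psi_Z$,
and all occurrences of this definition have the same polarity.
Finally, the relation variables can be ordered so that
those free in the definition of $Z$ precede $Z$.
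Every formula becomes well-named when its bound variables are renamed apart.

\subsection*{The translation}
The next lemma is a version of the treeification of conjunctive queries
from \cite{BGO,BCS} that keeps track of stages.
\begin{lemma}\label{translation}
From a guarded induction $\varphi$ in \CGNFP\ one can compute,
in time $2^{O(|\varphi|)}$, a well-named induction $\varphi^\flat$
of width $w=|\varphi|$ such that for every $n$
the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item there is a finite $n$-deep structure for $\varphi$;
\item there is a finite $n$-deep complex of width $w$ for $\varphi^\flat$.
\end{enumerate}
The equivalence also holds without the word ``finite''.
\end{lemma}
\begin{proof}
Rename all bound variables apart.
Call a formula \emph{basic} if it is an atom, an equality,
a guarded negation $\gamma\wedge\neg\psi$, or a fixed point formula.
Each \CGNFP-formula $\psi$ occurring in $\varphi$
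is built from its maximal basic subformulas by $\wedge$, $\vee$ and $\exists$.
Multiplying out, we write it as a disjunction of formulas
$\exists V\bigwedge C$, where $C$ is a set of these basic subformulas
and $V\subseteq\free(C)$.

For any set $C$ of formulas and any $V\subseteq\free(C)$,
link two members of $C$ if they share a free variable from $V$.
Let $C_1,\dots,C_k$ be the connected components, and put
\[
\langle C,V\rangle :=
\begin{cases}
\bigwedge C & \text{if } V=\emptyset,\\
\bigvee_{y\in V}\exists y\,\langle C,V\setminus\{y\}\rangle
  & \text{if } V\neq\emptyset \text{ and } k=1,\\
\bigwedge_{i}\langle C_i,V\cap\free(C_i)\rangle
  & \text{if } V\neq\emptyset \text{ and } k>1.
\end{cases}
\]
This formula is equivalent to $\exists V\bigwedge C$.
We let $(\cdot)^\flat$ fix atoms and equalities, and we set
\[ (\gamma\wedge\neg\psi)^\flat:=\gamma^\flat\wedge\neg\psi^\flat,\qquad
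\big([\lfp Z\bar z.\,\psi](\bar x)\big)^\flat
:=[\lfp Z\bar z.\,\psi^\flat](\bar x). \]
For non-basic $\psi$ we let $\psi^\flat$ be the disjunction
of the formulas $\langle C^\flat,V\rangle$.
Then $\varphi^\flat$ is well-named and equivalent to $\varphi$.
There are at most $4^{|\varphi|}$ pairs $(C,V)$, which gives the time bound.

Given a structure, declare all sets of at most $w$ elements to be bags.
Then local truth is truth, so (i) implies (ii).

For the converse we may assume, by \Cref{covers preserve depth}
and \Cref{otto} (or unravelling), that the complex is $w$-acyclic.
We use the Helly property: finitely many pairwise intersecting subtrees
of a tree have a common node.
It shows that cliques with at most $w$ elements are local.
So basic formulas and $\varphi$ itself hold only under local assignments,
as long as relation variables are interpreted by sets of local tuples.

We claim that, for such interpretations and under local assignments,
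$\psi$ is true exactly if $\psi^\flat$ is locally true.
The claim implies that $\varphi$ and $\varphi^\flat$ have the same stages,
which proves (i).
We prove it by induction on $\psi$.
For basic formulas it follows directly from the induction hypothesis,
stage by stage in the case of a fixed point.
For other formulas, local truth of $\langle C^\flat,V\rangle$
clearly implies truth of $\exists V\bigwedge C$.

It remains to consider an assignment $h$ that satisfies $C$
and is local on $F:=\free(C)\setminus V$,
and to show that $\langle C^\flat,V\rangle$ is locally true under $h|_F$.
We follow the recursive definition. Only its middle case needs an argument.
Take a decomposition of $h(\free(C))$,
and let $T_z$ be the subtree of the element $h(z)$.
For each member of $C$, the subtrees of its free variables have a common node.
As $C$ is connected, $\bigcup_{y\in V}T_y$ is therefore a subtree,
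and it meets $T_x$ for every $x\in F$.
These $T_x$ also meet each other, since $h|_F$ is local.
By the Helly property, $h$ is local on $F\cup\{y\}$ for some $y\in V$.
We choose this disjunct with the witness $h(y)$ and continue.
\end{proof}

\subsection*{Deep complexes}
The two main theorems now reduce to the following statement.
\begin{lemma}\label{deep lemma}
Let $\varphi$ be a well-named induction of width $w$ with $m$ subformulas,
and let $r=(m+w)w^w$.
One can decide in time $2^{r^{O(1)}}$
whether there are finite $n$-deep complexes of width $w$ for all $n$.
If this is not the case, then there is none
for some $n\leq 2^{2^{r^{O(1)}}}$.
The same holds for arbitrary complexes in place of finite ones.
\end{lemma}
\begin{proof}
This combines \Cref{unravelling,tree realisation,finite realisation}
of \Cref{section: construction} with \Cref{dichotomy}
of \Cref{section: game}.
If alternative (a) of \Cref{dichotomy} holds, then
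\Cref{finite realisation} supplies finite $n$-deep complexes for all $n$.
If alternative (b) holds, then \Cref{unravelling} gives the bound on $n$.
For arbitrary complexes, use the version of \Cref{dichotomy} for good trees,
and \Cref{tree realisation} in place of \Cref{finite realisation}.
\end{proof}

\begin{proof}[Proof of \Cref{finite boundedness} and \Cref{general boundedness}]
Apply \Cref{deep lemma} to the induction $\varphi^\flat$ of \Cref{translation}.
Here $r=2^{O(|\varphi|\log|\varphi|)}$.
This gives doubly exponential time and a triply exponential number of stages.

For hardness, recall that the guarded fragment of first-order logic
has the finite model property and a \TwoExp-hard satisfiability problem
\cite{Gr99}. Let $\theta$ be a sentence of this fragment.
If $\theta$ is unsatisfiable, all stages of $\varphi_\theta$ are empty.
Otherwise the disjoint union of $n+1$ copies of a finite model
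is again a model of $\theta$.
Choose elements $a_0,\dots,a_n$, one in each copy,
and put $P=\{a_0\}$ and $R=\{\,(a_{i+1},a_i)\mid i<n\,\}$.
The result is a finite $n$-deep structure.
So $\varphi_\theta$ is bounded, in either sense,
exactly if $\theta$ is unsatisfiable.
\end{proof}

\section{Boundedness for formulas of bounded width}\label{section: width}
Recall that \muGF\ consists of the formulas whose quantifiers occur in blocks
$\exists\bar y\,(\alpha\wedge\psi)$ and $\forall\bar y\,(\neg\alpha\vee\psi)$,
where the $\sigma$-atom or equality $\alpha$ contains
$\bar y$ and $\free(\psi)$.
For these formulas the translation of \Cref{translation} is not needed.
\begin{theorem}\label{bounded width}
Fix $w\geq 2$. For inductions $\alpha(\bar x)\wedge\psi$ in \muGF\ of width $w$,
where $\alpha$ is a $\sigma$-atom or equality containing all of $\bar x$,
boundedness is \Exp-complete over finite structures
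as well as over arbitrary structures.
The same holds for the two-way modal $\mu$-calculus.
\end{theorem}
\begin{proof}
In every complex, a tuple that satisfies a $\sigma$-atom or an equality
is local, and so are its subtuples.
By induction, a \muGF-formula is therefore true under a local assignment
exactly if it is locally true
when the relation variables are cut down to their local tuples.
So a complex is $n$-deep exactly if its underlying structure is.
Every structure underlies a complex,
and \Cref{deep lemma} applies with $r$ linear in the size of the input.
The standard translation of the two-way $\mu$-calculus has width $2$.

For hardness, let $\theta(x)$ be a formula of the modal $\mu$-calculus.
This logic has the finite model property
and an \Exp-hard satisfiability problem, see \cite{GTW}.
Now argue with $\varphi_\theta$ as above, choosing $a_0$ to satisfy $\theta$.
\end{proof}

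\section{Constructing finite deep complexes}\label{section: construction}
From now on $\varphi(X,\bar x)$ is a fixed well-named induction
in negation normal form, of width $w$ and with $O(m)$ subformulas.
All complexes have width $w$.

We work with directed multigraphs whose edges have priorities.
Paths may repeat vertices unless they are called simple.
A forward infinite path $p_0\to p_1\to\cdots$
or a backward infinite path $\cdots\to p_1\to p_0$ is \emph{bad}
if the largest priority that occurs infinitely often on it is odd.
A cycle is \emph{odd} if its largest priority is odd.

\subsection*{Certificates}
Let $\varphi^\partial(Y,\bar x)$ be the negation normal form
of $\neg\varphi(\neg Y,\bar x)$, with fresh relation variables.
In a complex, let $Y^i$ be the set of local tuples outside $X^i$.
Then $Y^{i+1}$ is defined locally by $\varphi^\partial(Y^i,\bar x)$.
The complex is $n$-deep exactly if the sentence
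\[ s:=\exists x\,\exists\bar x\,
\big([\lfp X\bar x.\,\varphi](\bar x)\wedge Y\bar x\big) \]
is locally true for $Y=Y^n$.
The first quantifier is vacuous and may reuse a variable.
It only ensures that $s$ begins with $\exists$.

The \emph{arena} of a complex has a sink $t$ and the \emph{positions}
$(\psi,\beta)$, where $\psi$ is a subformula of $s$ or of $\varphi^\partial$
and $\beta$ is a local assignment to $\free(\psi)$.
We write $s$ for $(s,\emptyset)$, and we regard $t$
as a position with empty assignment.
Positions with a $\sigma$-literal or an equality literal are terminal.
Falsifier moves at $\wedge$ and $\forall$, and Verifier moves elsewhere.
The moves are as follows, with assignments restricted to free variables.
\begin{enumerate}[label=(\roman*)]
\item From a connective one moves to an immediate subformula.
From a quantifier one moves to its scope,
choosing an element as local truth allows.
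\item From a fixed point formula for $Z$ applied to $\bar y$,
and from $Z\bar y$ with $Z\neq Y$,
one moves to $(\psi_Z,\bar z\mapsto\beta(\bar y))$.
\item From $Y\bar y$ one either moves to $t$
or makes the \emph{costly} move to
$(\varphi^\partial,\bar x\mapsto\beta(\bar y))$.
\end{enumerate}
A move from $Z\bar y$ with $Z\neq Y$ has a priority $\Omega(Z)>0$.
It is odd for least and even for greatest fixed points,
and it is larger for earlier variables.
Costly moves have an even priority $\kappa$ that exceeds all others.
The remaining moves have priority $0$.

Let $\mathcal G_i$ be the parity game on this arena
in which the $Y$-positions are made terminal,
and are won by Verifier if their tuple lies in $Y^i$.
This is the usual evaluation game for least fixed point logic \cite{Gr07},
with quantifiers relativised to bags and equal subformulas identified.
So Verifier wins $\mathcal G_i$ from $s$,
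or from a position $(\varphi^\partial,\beta)$,
exactly if that position is locally true for $Y=Y^i$.

\begin{definition}
A \emph{certificate} is a subgraph $(W,E)$ of the arena with $s,t\in W$
such that
\begin{enumerate}[label=(C\arabic*)]
\item all $\sigma$-literals and equality literals in $W$ are true;
\item $E$ contains all moves from Falsifier's positions in $W$,
and at least one move from each non-terminal position of Verifier in $W$;
\item there is no bad forward path.
\end{enumerate}
Its \emph{value} is the least number of costly edges on a path
from $s$ to $t$, or $\infty$ if there is no such path.
\end{definition}
The conditions (C1)--(C3) do not mention $n$.
This will allow us to treat finiteness for all stages at once.
\begin{lemma}\label{certificates}
A complex is $n$-deep if, and only if,
it has a certificate of value at least $n$.
\end{lemma}
\begin{proof}
Let the complex be $n$-deep.
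Let $W_i$ be Verifier's winning region in $\mathcal G_i$,
so that $W_0\supseteq\dots\supseteq W_n\ni s$.
Fix a positional strategy $f_i$ that wins from all of $W_i$.
For $p\in W_0\setminus\{t\}$ let $\ell(p)$ be the largest $i\leq n$
with $p\in W_i$.
Put $W=W_0\cup\{t\}$ and keep all moves from Falsifier's positions in $W$.
At a $Y$-position $p$, keep the move to $t$ if $\ell(p)=0$
and the costly move otherwise.
At any other non-terminal position $p$ of Verifier,
keep the move prescribed by $f_{\ell(p)}$.

Along a costly edge $\ell$ drops by at most one,
because $Y^{i}$ is defined by $\varphi^\partial(Y^{i-1},\bar x)$.
Along the other edges that do not enter $t$, it does not drop at all.
Hence (C1) and (C2) hold, and the value is at least $\ell(s)=n$.
A path with infinitely many costly edges is not bad.
On any other infinite path $\ell$ is eventually equal to some $i$.
From then on the path follows $f_i$ inside $W_i$, so it is not bad either.

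Conversely, consider a certificate, and measure distances by costly edges.
We show by induction on $i$ that a $Y$-position in $W$
at distance at least $i$ from $t$ has its tuple in $Y^i$.
This is trivial for $i=0$. Suppose that it holds for $i$.
Then, by following $E$, Verifier wins $\mathcal G_i$
from every position in $W$ at distance at least $i$,
because plays of $\mathcal G_i$ use no costly edge.
A $Y$-position at distance at least $i+1$ has no edge to $t$.
So it has a costly edge to a position
at distance at least $i$, and its tuple lies in $Y^{i+1}$.
This completes the induction.
If the value is at least $n$, Verifier thus wins $\mathcal G_n$ from $s$.
\end{proof}

\subsection*{Tile trees}
We cut certificates into pieces in the manner of the tableaux of \cite{GW}.
The numbers $1,\dots,w$ are called \emph{names}.
A \emph{tile} consists of a $\sigma$-structure on a non-empty set of names,
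all of whose subsets count as bags,
and of a subgraph $(W,E)$ of its arena with $s,t\in W$.
We require (C1) and (C2),
except that positions $(\exists y\,\psi,\beta)$ need not have a move.
The positions of this form in $W$ are the \emph{demands} of the tile.
Every tile has the demand $s$.

A position is \emph{over} a set if its assignment maps into that set.
For a demand $d$, let $A_d$ be the range of its assignment,
and let $J_d$ be the set of positions in $W$ over $A_d$.
Another tile \emph{answers} $d$ if it contains the names $A_d$,
has the same structure on $A_d$ and the same positions over $A_d$,
and has an edge that leaves $d$.
We fix a number $q=O((m+w)w^w)$, with $q\geq2$, that bounds
$\kappa$ and the numbers of positions and of atoms over $\{1,\dots,w\}$.

A \emph{tile tree} $T$ has a tile, with graph $(W_v,E_v)$, at every node $v$.
Each node has one child for each of its demands,
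and the tile of the child answers this demand.
The tree is \emph{regular} if it has finitely many subtrees up to isomorphism.
The graph $\Gamma(T)$ is the disjoint union of the $(W_v,E_v)$
in which each $p\in J_d$ at a node is identified with $p$ at the child for $d$.
It has unique vertices $s$ and $t$, and we define the \emph{value} of $T$
as for certificates.
We call $T$ \emph{good} if $\Gamma(T)$ has no bad forward path,
and \emph{two-way good} if it has no bad backward path either.

Every edge of $\Gamma(T)$ belongs to one node.
Let $\Gamma_v$ be the part of $\Gamma(T)$ that comes from the subtree at $v$.
The nodes that contain a given vertex form a connected set.
So if we cut a path in $\Gamma_v$ at all its visits to $W_v$,
then each \emph{piece} is an edge of $v$
or lies in $\Gamma_{v'}$ for a single child $v'$.

\begin{lemma}\label{unravelling}
If there is an $n$-deep complex,
then there is a good tile tree of value at least $n$.
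If the complex is finite, the tree can be chosen two-way good.
\end{lemma}
\begin{proof}
Take a certificate of value at least $n$.
A non-empty bag whose elements are given distinct names
induces a tile, by restriction of the structure and the certificate.
Start with any such bag.
For a demand with assignment $\beta$,
choose an element $b$ that gives a move of the certificate from this position.
The child receives the bag formed by $b$ and the range of $\beta$,
where the elements of that range keep their names.

The resulting tree $T$ comes with a homomorphism from $\Gamma(T)$
to the certificate that preserves $s$, $t$ and priorities.
So $T$ is good and has value at least $n$.
In a finite certificate, a bad backward path would contain an odd cycle,
contrary to (C3).
\end{proof}

To go back from trees to complexes, we glue tiles along more general graphs.
A \emph{patchwork} is a connected graph with a tile at each node.
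Each edge belongs to a demand $d$ of its source,
leads to a tile that answers $d$, and \emph{carries} the names in $A_d$.
Each demand of each node has at least one edge.
\emph{Walks} may be empty and may traverse edges in both directions.
The patchwork is \emph{coherent} if the following holds
for every non-empty set $S$ of names.
If two nodes are joined, for each $c\in S$, by a walk whose edges carry $c$,
then they are joined by a walk whose edges carry all of $S$.

\begin{lemma}\label{gluing}
In a coherent patchwork, take the disjoint union of the tiles
and identify, along each edge, the two copies of every name that it carries.
Let the bags be the subsets of the images of tiles.
This gives a complex, and the union of the images of the tile graphs
satisfies \textup{(C1)} and \textup{(C2)}.
If positions of two nodes have the same image, then they are the same position,
and it lies in $J_d$ for each edge of some walk between these nodes.
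\end{lemma}
\begin{proof}
Only equal names are identified, so every tile is mapped injectively.
Suppose that two nodes share the elements with names in $S$.
By coherence, or by connectedness if $S=\emptyset$,
they are joined by a walk that carries $S$.
All tiles on this walk have the same structure on $S$
and the same positions over $S$.
This proves the last statement.
It also shows that each tile is an induced substructure of the union
and contains all positions of the union that are over its elements.

Now (C1) is clear. Existential positions have moves
because all demands are answered.
A move from a universal position takes place in a bag, hence inside some tile.
This tile contains the position and therefore also the move.
The other cases of (C2) hold in each tile separately.
\end{proof}

\begin{lemma}\label{tree realisation}
If there is a good tile tree of value at least $n$,
then there is an $n$-deep complex.
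\end{lemma}
\begin{proof}
A tile tree $T$ is a coherent patchwork.
By the last statement of \Cref{gluing}, the glued graph is $\Gamma(T)$,
up to parallel edges. So it is a certificate of value at least $n$.
\end{proof}

\subsection*{Finite groups that respect the edges of a walk}
Let $I$ be a graph, possibly with loops and parallel edges,
and let an element $e^G$ of a group $G$ be given for each edge $e$.
The \emph{product} of a walk is the product of the elements $e^G$ along it,
with an inverse wherever an edge is traversed backwards.
\begin{theorem}\label{abo}
For every finite connected graph $I$ there are a finite group $G$
and elements $e^G$ with the following property.
If walks $p_1,\dots,p_k$ from $u$ to $u'$, where $k\geq1$,
have the same product, then some walk from $u$ to $u'$ has this product
and uses only edges that are used by every $p_i$.
\end{theorem}
This is contained in the main result of
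Auinger, Bitterlich and Otto \cite{ABO}:
the required walk can be found inside the content of the common product.
It is the form of Otto's $2$-acyclicity \cite{Otto18}
that Bitterlich used in \cite{Bit}.
The method of realising overlap patterns by products with
such groups or groupoids is due to Otto \cite{Otto12,Otto18}.

\subsection*{The main construction}
Let $T$ be a regular, two-way good tile tree of value at least $n$.
We build a finite complex from it.
The counters in the first step are the bounded signatures of \cite{Boj02}.
\begin{enumerate}[label=Step \arabic*:]
\item Decorate every vertex $p$ of $\Gamma(T)$ with numbers.
Let $h(p)$ be the minimum of $n$ and
the least number of costly edges on a path from $p$ to $t$.
For odd $k<\kappa$, let $\rho_k(p)$ be the largest number of edges
of priority $k$ on a finite path from $p$ with no priority above $k$.
By \Cref{counters} below, these numbers are uniformly bounded.
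\item Let $I$ be the graph whose nodes are the decorated tiles that occur in $T$.
It has one edge for each triple of a decorated parent, a demand
and a decorated child that occurs in $T$.
This is a finite patchwork.
\item Take $G$ from \Cref{abo}. Form the graph with nodes $(u,g)$,
for $u\in I$ and $g\in G$, and with an edge from $(u,g)$ to $(u',ge^G)$
for each edge $e$ from $u$ to $u'$.
Let $\widehat I$ be one of its connected components,
with tiles and demands inherited from $I$.
\item Glue the tiles of $\widehat I$ as in \Cref{gluing}.
\end{enumerate}

\begin{lemma}\label{finite realisation}
If there is a regular, two-way good tile tree of value at least $n$,
then there is a finite $n$-deep complex.
\end{lemma}
\begin{proof}
Walks from $(u,g)$ to $(u',g')$ in $\widehat I$ correspond to
walks from $u$ to $u'$ in $I$ with product $g^{-1}g'$.
Suppose that for each $c\in S$ one of these walks carries $c$.
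An edge used by all of them carries $S$.
So $\widehat I$ is coherent by \Cref{abo},
and Step~4 yields a finite complex with a graph that satisfies (C1) and (C2).

The two ends of an edge of $I$ have the same decorations on $J_d$.
By the last statement of \Cref{gluing},
the numbers $h$ and $\rho_k$ are therefore well defined on the glued graph.
We have $h(s)=n$ and $h(t)=0$.
Every edge $p\to p'$, of priority $j$ say, is a copy of an edge of $\Gamma(T)$.
Hence
\[ h(p)\leq h(p')+[j=\kappa]
\qquad\text{and}\qquad
\rho_k(p)\geq\rho_k(p')+[j=k]\quad\text{for odd }k\geq j, \]
where a bracket is $1$ if its condition holds and $0$ otherwise.
The second inequality excludes odd cycles.
As the graph is finite, (C3) follows.
The first inequality shows that the value is at least $n$.
Now apply \Cref{certificates}.
\end{proof}

It remains to justify Step~1. This is where backward paths are needed.
\begin{lemma}\label{counters}
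Let $T$ be regular and two-way good, and let $k$ be odd.
Then the number of edges of priority $k$ is bounded
on the finite paths of $\Gamma(T)$ with no priority above $k$.
\end{lemma}
\begin{proof}
Call this number the \emph{weight} of the path.
Let $T$ have $N_0$ subtrees up to isomorphism, and put $N=N_0(q+1)^2$.
Suppose that a path $\pi_0$ has weight greater than $(q+1)^{N+1}$.
Cycles on it have weight $0$, as $T$ is good,
so we may assume that $\pi_0$ is simple.

Let $v_0$ be the root.
Given a subpath $\pi_i$ in $\Gamma_{v_i}$, cut it at its visits to $W_{v_i}$.
There are at most $q+1$ pieces. Choose a heaviest one.
If it lies in the subtree of a child,
call it $\pi_{i+1}$ and call the child $v_{i+1}$. Otherwise stop.
The process stops because $\pi_0$ is finite.
The last path has weight at most $q+1$,
and each step divides the weight by at most $q+1$.
So the $\pi_i$ have more than $N$ different weights.

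Label each end of $\pi_i$ by its position in $W_{v_i}$,
or by $*$ if it does not lie in $W_{v_i}$.
There are $i<j$ such that $\pi_i$ and $\pi_j$ have different weights
and the same labels, and the subtrees at $v_i$ and $v_j$ are isomorphic.
This isomorphism induces a map $f$ from $\Gamma_{v_i}$
onto its subgraph $\Gamma_{v_j}$.
Write $\pi_i=\alpha\,\pi_j\,\beta$.

Suppose that $\alpha$ has positive weight.
The first vertex of $\pi_j$ is then a cutting point at an ancestor of $v_j$.
It also lies in $\Gamma_{v_j}$, and hence in $W_{v_j}$.
So its label is not $*$, and $f$ maps the first vertex of $\alpha$ to the last.
Then $\alpha\,f(\alpha)\,f^2(\alpha)\cdots$ is a bad forward path.
If instead $\beta$ has positive weight, the same argument gives
the bad backward path $\cdots f^2(\beta)\,f(\beta)\,\beta$.
Both are impossible.
\end{proof}

\section{Bounding the values of tile trees}\label{section: game}
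This section proves the following dichotomy.
\begin{lemma}\label{dichotomy}
One of the following alternatives holds,
and one can decide in time $2^{q^{O(1)}}$ which one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $n$ there is a regular, two-way good tile tree
of value at least $n$.
\item Every two-way good tile tree has value at most $2^{2^{q^{O(1)}}}$.
\end{enumerate}
The same is true with ``good'' in place of ``two-way good''.
\end{lemma}
Paths in $\Gamma(T)$ move up and down the tree.
We first replace them by objects that follow a single branch.
For the parity condition this is Vardi's annotation method \cite{Var};
for related reductions with costs see \cite{BCKPV}.

\subsection*{Annotations}
An \emph{annotated tile} $a$ is a tile with two further pieces of data.
For each demand $d$ it has a set of \emph{promises} $(p,k,p')$,
where $p,p'\in J_d$ and $k\leq\kappa$.
Promises of different demands count as distinct,
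and those with $k=\kappa$ are \emph{costly}.
Secondly, it has a linear order on all its costly promises.
Let $H_a$ be the graph of the tile with an additional edge
from $p$ to $p'$ of priority $k$ for each promise.
We require that $H_a$ has no odd cycle.
There are $2^{q^{O(1)}}$ annotated tiles.

An annotated tile $a'$ \emph{answers} the demand $d$ of $a$
if its tile does and the following holds.
Whenever $H_{a'}$ has a non-empty path from $p\in J_d$ to $p'\in J_d$
with largest priority $k$, then $(p,k,p')$ is a promise of $d$.
\emph{Annotated trees} are defined with this notion of answer,
and we write $H_v$ for the graph at the node $v$.

In an annotated tree, every finite path in $\Gamma_v$ with both ends in $W_v$
\emph{contracts} to a path in $H_v$.
Cut it at its visits to $W_v$, and replace each piece in the subtree of a child
by the promise with the same ends and the same largest priority.
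This promise exists, by induction on the depth that the path reaches below $v$.

A good tile tree has an \emph{exact} annotation.
For a demand with child $v'$ we promise precisely the triples
that are realised by non-empty paths in $\Gamma_{v'}$.
Paths in $H_v$ then expand to paths in $\Gamma_v$,
so the requirements above are met.
Let $\lambda_{v'}(p,p')$ be the least number of costly edges
on a path from $p$ to $p'$ in $\Gamma_{v'}$.
We order the costly promises by these numbers, breaking ties arbitrarily.

\subsection*{Traces and descents}
Let $a_0,d_0,a_1,d_1,\dots$ be the annotated tiles and demands along a branch.
A \emph{forward trace} consists, for all sufficiently large $i$,
of a possibly empty path in $H_{a_i}$ from $p_i$ to $p_{i+1}$,
where $p_{i+1}\in J_{d_i}$.
In a \emph{backward trace} these paths lead from $p_{i+1}$ to $p_i$.
A trace is \emph{bad} if infinitely many of its paths are non-empty
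and the largest priority that occurs in infinitely many of them is odd.

Let $u=(p,p')$ be a pair of vertices of an annotated tile $a$,
and consider a simple, possibly empty, path from $p$ to $p'$ in $H_a$.
If it uses no costly promise, we say that $u$ is \emph{closed} in $a$.
Otherwise let $(p_1,\kappa,p_1')$ be its greatest costly promise,
and let $d$ be the demand of this promise.
Then the path gives a \emph{step} $(u,u',b)$ in direction $d$,
where $u'=(p_1,p_1')$.
The \emph{charge} $b$ is $1$ if the path has a second edge
of priority $\kappa$, whether a promise or not, and $0$ otherwise.

A \emph{descent} in an annotated tree starts with the pair $(s,t)$ at the root.
It makes finitely many consecutive steps,
each time passing to the child in the direction of the step,
and it ends with a pair that is closed at the node reached.
Its charge is the sum of the charges of its steps.
Let $\delta(T)$ be the least charge of a descent, or $\infty$ if there is none.

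\subsection*{The game}
We describe the game for two-way good trees.
For good trees one simply disregards backward traces.
The device of letting one player select runs,
so that a bound turns into an $\omega$-regular condition,
is taken from Boja\'nczyk's treatment of limitedness on words \cite{Boj15}.

The players are Builder and Pathfinder. Put $U_0=\{(s,t)\}$.
Round $i\geq0$ has two moves.
\begin{enumerate}[label=(\roman*)]
\item Builder names an annotated tile $a_i$.
For $i>0$ it has to answer the demand $d_{i-1}$ of $a_{i-1}$.
He loses at once if he cannot move or if a pair in $U_i$ is closed in $a_i$.
\item Pathfinder names a demand $d_i$ of $a_i$ and a set $F_i$
of steps of $a_i$ in direction $d_i$ that start in $U_i$.
The targets of these steps form $U_{i+1}$.
\end{enumerate}
Builder wins an infinite play if its branch has no bad trace.
He also wins if there is an infinite chain of consecutive steps,
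one from each $F_i$, of which infinitely many have charge $1$.

The proof below uses two auxiliary lemmas, which follow it.
\begin{proof}[Proof of \Cref{dichotomy}]
The existence of a bad trace is recognised by a nondeterministic
B\"uchi automaton with $q^{O(1)}$ states.
It guesses the orientation, an odd number $k$ and the positions $p_i$.
From some point on it checks that the connecting paths
have no priority above $k$ and infinitely often contain $k$.
The existence of a chain of infinite charge is recognised
by such an automaton as well.
Both can be turned into deterministic parity automata
with $2^{q^{O(1)}}$ states and $q^{O(1)}$ priorities.
Pathfinder's objective is then a conjunction of two parity conditions,
hence a Streett condition with $q^{O(1)}$ pairs.
Index appearance records turn it into a single parity condition
within the same bounds; see \cite{GTW} for these constructions.

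We obtain a parity game with $M=2^{q^{O(1)}}$ configurations
and $q^{O(1)}$ priorities.
The configuration at the start of round $i$ consists of
$a_{i-1}$, $d_{i-1}$, $U_i$ and the state of the deterministic automaton.
One of the players has a positional winning strategy,
and we can find out which in time $2^{q^{O(1)}}$.

Suppose that Builder wins, and fix $n\geq1$.
Along a play, put $c_0(s,t)=0$.
Let $c_{i+1}(u')$ be the minimum of $c_i(u)+b$
over the steps $(u,u',b)$ of $a_i$ in direction $d_i$
for which $c_i(u)$ is defined.
We leave it undefined unless this minimum exists and is less than $n$.
Let Pathfinder always select the steps with $c_{i+1}(u')=c_i(u)+b$.
Then $U_i$ is the domain of $c_i$.
It consists of the pairs that can be reached along the branch
with total charge less than $n$.
Moreover, every chain of selected steps has total charge less than $n$.

Builder's replies to all choices of demands form an annotated tree $T$.
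It is regular, because a subtree is determined
by the configuration and the function $c_i$.
Builder wins along every branch, and no chain has infinite charge.
So no branch has a bad trace, and $T$ is two-way good by \Cref{traces}.
No pair in $U_i$ is ever closed, so $\delta(T)\geq n$.
By \Cref{descents}, $T$ has value at least $n$. This proves (a).

Suppose now that Pathfinder wins.
Let $T$ be a two-way good tile tree with its exact annotation,
and let Builder play according to $T$ against her positional strategy.
By \Cref{traces} no branch of $T$ has a bad trace.
So the play must end with a closed pair in some $U_i$.
Following selected steps backwards from this pair, we find a descent.

Assume that its charge exceeds $Mq^2$.
Then there are rounds $j<j'$ that begin in the same configuration,
in which the descent is at the same pair,
and such that its step in round $j$ has charge $1$.
Builder can repeat his moves from rounds $j,\dots,j'-1$ forever,
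and Pathfinder's strategy then repeats hers.
This is an infinite play with a chain of infinite charge,
so Builder wins it, a contradiction.
Hence $\delta(T)\leq Mq^2$.
By \Cref{descents} the value of $T$ is at most $q^{Mq^2+1}$.
This proves (b).
\end{proof}

\begin{lemma}\label{traces}
Let $T$ be an annotated tree. If $\Gamma(T)$ has a bad forward path,
then some branch has a bad forward trace.
The converse holds if the annotation is exact.
The same is true for backward paths and backward traces.
\end{lemma}
\begin{proof}
Under an exact annotation a bad trace expands to a bad path.

Now let $\pi$ be a bad forward path.
The nodes $v$ such that $\Gamma_v$ contains all but finitely many edges of $\pi$
form an initial part of a branch.
Suppose that there is a last such node $v$.
Then $\pi$ visits $W_v$ infinitely often,
since otherwise it would eventually stay in the subtree of one child.
So a tail of $\pi$ contracts to a bad path in $H_v$.
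This is impossible, because $H_v$ is finite and has no odd cycle.

Thus these nodes form an infinite branch $v_0,v_1,\dots$.
Let $n_i$ be the first time from which $\pi$ uses only edges of $\Gamma_{v_i}$.
These times tend to infinity, because every edge belongs to a single node.
If $n_i>0$, the vertex at time $n_i$ is incident with
an edge inside $\Gamma_{v_i}$ and an edge outside.
It is therefore shared by $v_{i-1}$ and $v_i$.
The part of $\pi$ between the times $n_i$ and $n_{i+1}$
then contracts to a path in $H_{v_i}$ with the same largest priority.
These paths form a bad forward trace.

For backward paths, reverse all edges and promises.
\end{proof}

\begin{lemma}\label{descents}
The value of an annotated tree $T$ is at least $\delta(T)$.
If the annotation is exact, the value is at most $q^{\delta(T)+1}$.
\end{lemma}
\begin{proof}
Consider a path in $\Gamma_v$ from $p\in W_v$ to $p'\in W_v$
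with $c$ costly edges.
We claim that a closed pair can be reached from the pair $(p,p')$ at $v$
by steps of total charge at most $c$.
We use induction on the depth that the path reaches below $v$.
We may assume that the path is simple,
so that it contracts to a simple path in $H_v$.
If this uses no costly promise, then $(p,p')$ is closed.
Otherwise it gives a step, of charge $b$ say.
The greatest costly promise stands for a piece in the subtree of a child.
If $b=1$, another piece contains a costly edge.
So the chosen piece has at most $c-b$ costly edges,
and the induction hypothesis applies to it.
The first statement is the case of the pair $(s,t)$ at the root.

Let the annotation be exact, and put $\lambda^+_v=\max(1,\lambda_v)$.
A simple path in $H_v$ has fewer than $q$ edges,
and promises that are not costly expand to paths without costly edges.
So $\lambda_v^+(u)\leq q$ if $u$ is closed at $v$.
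For a step $(u,u',b)$ from $v$ to a child $v'$ we have
\[ \lambda_v^+(u)\leq q^{\,b}\,\lambda_{v'}^+(u'). \]
Indeed, for $b=0$ only the promise for $u'$ contributes costly edges.
For $b=1$, the order on promises ensures that every edge of the path
expands to a path with at most $\lambda^+_{v'}(u')$ costly edges.
Multiplying these inequalities along a descent of least charge
gives the second statement.
\end{proof}

\end{document}
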